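\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Absolute continuity, continuity and hypoellipticity for left-invariant Laplacians on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer two questions about left-invariant heat equations on compact connected groups: whether absolute continuity of the heat measures $\mu_t$ forces a continuous heat kernel, and whether hypoellipticity forces the condition $t\log\mu_t(e)\to0$. Both answers are positive for bi-invariant Laplacians and their form-comparable perturbations, hence for all invariant Laplacians on the infinite torus. Both answers are negative in general. The positive results use a dimension-free inequality which also shows that, on every closed manifold with non-negative Ricci curvature, the total variation and uniform mixing times differ by a factor of at most $9$. For flat tori this answers a question of Saloff-Coste.
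\end{abstract}

\section{Introduction}
Consider a compact connected metrizable group $G$, its Haar probability measure $\nu$, and a left-invariant Laplacian $L$ with Gaussian convolution semigroup $(\mu_t)_{t>0}$. When $G$ is infinite-dimensional, $\mu_t$ may be singular with respect to $\nu$, and the regularity theory of $L$ is organized around three properties:
\[
\text{(CK$*$)}\ \Longrightarrow\ \text{(CK)}\ \Longrightarrow\ \text{(AC)}.
\]
Here (AC) says that every $\mu_t$ has a density, (CK) that the densities are continuous, and (CK$*$) that in addition $t\log\mu_t(e)\to0$ as $t\to0$. For bi-invariant Laplacians, Bendikov and Saloff-Coste proved that (CK) gives spatial derivatives of all orders \cite{BSderiv}, and that (CK$*$) characterizes both hypoellipticity and the elliptic Harnack inequality, cf.\ \cite{BScentral,BShypo,BSsurvey}. In \cite{HS}, Hou and Saloff-Coste considered operators $L$ whose Dirichlet form is comparable to a bi-invariant one. They showed that (CK) again gives smoothness, and that (CK$*$) makes $\partial_t+L$ hypoelliptic. Some sub-elliptic perturbations are treated in \cite{HSsub}.

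In these perturbation results a bound on the heat kernel is the starting hypothesis. This leaves two basic questions.
\begin{itemize}
\item[(Q1)] Does (AC) imply (CK)?
\item[(Q2)] Is (CK$*$) necessary for hypoellipticity when $L$ is not bi-invariant?
\end{itemize}
The answer to (Q1) was known to be positive in situations with a product structure: diagonal Laplacians on the infinite torus $\mathbb T^\infty$ \cite{Bendikov,Berg}, bi-invariant Laplacians on semisimple groups (see \cite{BSsurvey}), and products of left-invariant Laplacians on $SU(2)$ \cite{EGS}. To our knowledge it was open for general invariant Laplacians on $\mathbb T^\infty$. Its finite-dimensional counterpart is Saloff-Coste's question \cite[Problem 11]{SC} whether the $L^1$ and $L^2$ mixing times of flat tori are comparable. Dadush and Regev \cite[Section 7]{DR} derived such a comparison, with a loss polylogarithmic in the dimension, from the reverse Minkowski inequality that Regev and Stephens-Davidowitz then proved \cite{RS}.

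We show that both questions have a positive answer for the whole class of operators studied in \cite{HS}, on every compact connected metrizable group. More precisely, in the bi-invariant case we prove that
\[
\mu_{8t}(e)\le\Big(1-\sup_{A}|\mu_t(A)-\nu(A)|\Big)^{-2},
\]
and an inequality of this form is stable under form-comparable perturbations. See Theorem \ref{thmpos}. It comes from a monotonicity property of R\'enyi divergences under non-negative Ricci curvature, which answers the question on mixing times with a universal constant (Theorem \ref{thmric}).

We then show that both questions have a negative answer for general left-invariant Laplacians. On $SO(3)^{\mathbb N}$ we construct a Laplacian whose heat kernel exists at all times but never belongs to $L^q$ for any $q>1$ (Theorem \ref{thmac}). On a product of orthogonal groups we construct a Laplacian for which $\partial_t+L$ is hypoelliptic and the elliptic Harnack inequality holds, while (CK$*$) fails (Theorem \ref{thmhyp}).

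Some of the ideas have precedents. The monotonicity proof uses Gross's device of varying the exponent with time \cite{Gross}. The result can be read as a dual form of reverse hypercontractivity for heat kernel measures, cf.\ \cite{BBG,Borell}. In our examples many rotations are driven by one common Brownian motion and mix quickly only when that motion moves. The use of rare paths to separate $L^1$ from $L^2$ mixing is familiar from the finite lamplighter groups of Peres and Revelle \cite{PR}. The second example is in the spirit of the degenerate hypoelliptic operators of Fedi\u{\i} \cite{Fedii} and of Kusuoka and Stroock \cite{KS}.

Section 2 collects notation and Section 3 states the theorems. The positive results are proved in Section 4. Section 5 introduces the common noise model and gives the first example, and Section 6 gives the second. An interior estimate for parabolic systems is proved in the Appendix.

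\section{Setting and notation}
We recall only what is used below. Fuller accounts are in \cite{BScentral,BSsurvey,HS}.

\subsection{Laplacians and Gaussian semigroups}
Throughout, $G\neq\{e\}$ is a compact connected metrizable group, written as a projective limit of compact Lie groups $G_n$. The Haar probability measure of any compact group is denoted by $\nu$. The Bruhat space $\mathcal B(G)$ consists of the lifts of smooth functions on the groups $G_n$. For an open interval $I$, the space $\mathcal B(I\times G)$ consists of the lifts of functions in $C_c^\infty(I\times G_n)$.

A \textit{sub-Laplacian} $L$ is an operator on $\mathcal B(G)$ which induces on each $G_n$ an operator $L_n$ equal to minus a sum of squares of left-invariant vector fields. It is a \textit{Laplacian} if every $L_n$ is elliptic. In that case $L=-\sum_{i\in\mathcal I}X_i^2$ for a \textit{projective basis} $X=\{X_i\}$, that is, a family whose nonzero projections to $G_n$ form a basis of the Lie algebra of $G_n$ for every $n$. The Gaussian semigroup of $L$ is defined by $e^{-tL}f=f*\mu^L_t$. The measure $\mu_t^L$ is symmetric and projects to $\mu_t^{L_n}$. If $L$ and $P$ commute, then $\mu_t^{L+P}=\mu_t^L*\mu_t^P$. We use the same symbol for a measure and its density.

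For a Laplacian $L$, let $\pi$ run over the irreducible unitary representations of $G$, with dimensions $d_\pi$, and set
\begin{equation}\label{trace}
\mu_t^L(e):=\sum_{\pi}d_\pi\tr e^{-t\pi(L)}=\sup_n\mu_t^{L_n}(e)\in[1,\infty].
\end{equation}
If $\mu_t^L$ has a bounded density, this number is finite. Conversely, if it is finite, the Fourier series of $\mu^L_t$ converges uniformly because its coefficients are positive matrices. Then $\mu_t^L$ has a continuous density, which is the uniform limit of the $\mu_t^{L_n}$, and (\ref{trace}) is both its value at $e$ and its maximum.

Write $L\le P$ if $P-L$ is a sub-Laplacian. This is equivalent to the inequality $\mathcal E_L\le\mathcal E_P$ between the Dirichlet forms. By the min-max principle,
\begin{equation}\label{minmax}
L\le P\quad\Longrightarrow\quad\mu_t^P(e)\le\mu_t^L(e).
\end{equation}
Following \cite{HS}, we call $L$ a \textit{form-comparable perturbation} of a bi-invariant Laplacian $\Delta$ if, after multiplying $\Delta$ by a positive constant, $\Delta\le L\le\kappa\Delta$ for some $\kappa\ge1$. A bi-invariant sub-Laplacian commutes with all sub-Laplacians.

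\subsection{Comparison with the invariant measure}
The \textit{overlap} of $\mu_t^L$ with $\nu$ is
\[
\omega_L(t):=1-\sup_A|\mu_t^L(A)-\nu(A)|=\int_G\min\{1,h\}\,d\nu,
\]
where $h$ is the density of the absolutely continuous part of $\mu_t^L$. It vanishes exactly when $\mu_t^L$ is singular. The overlap of a probability measure with $\nu$ does not decrease under projection to a quotient group, or under convolution with a probability measure.

For a probability density $h$ and $\alpha>0$, the R\'enyi divergence is
\[
D_\alpha(h):=\frac1{\alpha-1}\log\int h^\alpha\,d\nu\quad(\alpha\ne1),\qquad D_1(h):=\int h\log h\,d\nu.
\]
We call $D_1$ the entropy. On a closed connected Riemannian manifold, let $\nu$ be the normalized volume and $h_t(x,y)$ the heat kernel with respect to $\nu$. For $1\le q\le\infty$, put
\[
d_q(t):=\sup_x\|h_t(x,\cdot)-1\|_{L^q(\nu)},\qquad T_q(\epsilon):=\inf\{t>0:d_q(t)\le\epsilon\}.
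\]

\subsection{Distribution spaces}
Given a projective basis $X$ and a function $f$ which is smooth and cylindric near $(t,x)$, set
\[
|f|_p(t,x):=\sum_{j+k\le p}\ \sum_{l\in\mathcal I^k}|\partial_t^jX_{l_1}\cdots X_{l_k}f(t,x)|.
\]
The sum has finitely many nonzero terms. Let $\mathcal D_X'(I\times G)$ be the space of linear forms $U$ on $\mathcal B(I\times G)$ such that, for each interval $J\Subset I$, there are $C$ and $p$ with $|U(f)|\le C\sup|f|_p$ for all $f\in\mathcal B(J\times G)$. It contains the space $\mathfrak M(I\times G)$ of Radon measures. If $L=-\sum X_i^2$, it also contains the space $\mathcal T_L'(I\times G)$ of \cite{HS}, since the seminorms defining that space are dominated by the norms $\sup|f|_p$.

\section{Statement of the main results}
We begin with the properties that are to be compared.

\begin{definition}
A Laplacian $L$ has Property (AC) if $\mu_t^L$ is absolutely continuous with respect to $\nu$ for all $t>0$. It has Property (CK) if $\mu_t^L(e)<\infty$ for all $t>0$, and Property (CK$*$) if moreover $\lim_{t\to0}t\log\mu_t^L(e)=0$.
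\end{definition}

\begin{definition}
Let $\mathfrak A$ be a class of distributions. The operator $\partial_t+L$ is \textit{$\mathfrak A$-$C$-hypoelliptic} if, for every $I$, each $U\in\mathfrak A(I\times G)$ is a continuous function on any open set on which $(\partial_t+L)U$ is a continuous function.

The \textit{elliptic Harnack inequality} holds for $L$ if, for every connected open $\Omega\subset G$ and every compact $E\subset\Omega$, there is $C$ such that $\sup_Eu\le C\inf_Eu$ for all continuous $u\ge0$ solving $Lu=0$ in $\Omega$ in the sense of distributions.
\end{definition}

The first two theorems are the positive results.

\begin{theorem}\label{thmric}
On a closed connected Riemannian manifold with non-negative Ricci curvature, for every point $x$ and every $t>0$, the function
\[
\alpha\longmapsto D_\alpha\big(h_{\alpha t}(x,\cdot)\big)
\]
is non-increasing on $(0,\infty)$. Moreover, for $0<\epsilon\le1/2$ and $1\le q\le\infty$,
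\[
T_1(\epsilon)\le T_q(\epsilon)\le 9\,T_1(\epsilon).
\]
\end{theorem}

\begin{theorem}\label{thmpos}
Let $\Delta$ be a bi-invariant Laplacian on a compact connected metrizable group $G$, and let $\Delta\le L\le\kappa\Delta$.
\begin{itemize}
\item[(1)] For all $t>0$ and $0<\alpha<1$,
\begin{equation}\label{mainineq}
\mu^L_{4\kappa t/\alpha}(e)\le\omega_L(t)^{-1/(1-\alpha)}.
\end{equation}
Thus, if $\mu_t^L$ is not singular, then $\mu_s^L$ has a continuous density for every $s>4\kappa t$. In particular, {\rm(AC)} and {\rm(CK)} are equivalent.
\item[(2)] The following are equivalent: {\rm(a)} $L$ has Property {\rm(CK$*$)}; {\rm(b)} $t\log\omega_L(t)\to0$ as $t\to0$; {\rm(c)} $\partial_t+L$ is $\mathfrak M$-$C$-hypoelliptic.
\end{itemize}
\end{theorem}

\begin{remark}\label{remHS}
The implication (a)$\Rightarrow$(c) is due to Hou and Saloff-Coste. They prove that $\partial_t+L$ is $\mathcal T'_{\Delta,L}$-$C$-hypoelliptic when $\Delta$ has Property (CK$*$), for a class $\mathcal T'_{\Delta,L}$ containing $\mathfrak M$ \cite[Theorem 3.5 and Remark 3.6]{HS}. By (\ref{minmax}), each of (CK) and (CK$*$) holds for $L$ if and only if it holds for $\Delta$. Consequently, the smoothness theorem \cite[Theorem 4.1]{HS} applies as soon as no $\mu_t^L$ is singular, and the hypothesis of \cite[Theorem 3.5]{HS} is necessary.
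\end{remark}

\begin{example}
Let $G=(\R/2\pi\mathbb Z)^{\mathbb N}$ and $L=-\sum a_{ij}\partial_i\partial_j$, with $(a_{ij})$ an arbitrary positive definite matrix. Here $\kappa=1$. Let $t_*\in[0,\infty]$ be the abscissa of convergence of $\sum_\xi\exp(-t\sum a_{ij}\xi_i\xi_j)$, where $\xi$ runs over the finitely supported integer sequences. By Parseval's formula $\mu_t^L$ has an $L^2$ density for $t>t_*/2$. By Theorem \ref{thmpos} it is singular for $t<t_*/4$. So (AC) holds if and only if $t_*=0$.
\end{example}

The next two theorems show that both parts of Theorem \ref{thmpos} fail without form comparability.

\begin{theorem}\label{thmac}
There is a left-invariant Laplacian $L$ on $SO(3)^{\mathbb N}$ such that, for every $t>0$, the measure $\mu_t^L$ has a density of finite entropy which belongs to no $L^q(\nu)$, $q>1$. Moreover, $T_2(1/2)/T_1(1/2)$ is unbounded over the left-invariant Riemannian metrics on the groups $SO(3)^N$, $N\ge1$.
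\end{theorem}

\begin{theorem}\label{thmhyp}
There are a countable product $G$ of special orthogonal groups and a left-invariant Laplacian $L=-\sum X_i^2$ on $G$ with Property {\rm(CK)} such that:
\begin{itemize}
\item[(1)] $\limsup_{t\to0}t\log\mu_t^L(e)=\infty$;
\item[(2)] the function $\mu_t^L(x)$, extended by $0$ to $t\le0$, is continuous on $(\R\times G)\setminus\{(0,e)\}$, and so are all its derivatives $\partial_t^jX_{l_1}\cdots X_{l_k}\mu^L$;
\item[(3)] $\partial_t+L$ is $\mathcal D'_X$-$C$-hypoelliptic, hence $\mathcal T_L'$-$C$- and $\mathfrak M$-$C$-hypoelliptic;
\item[(4)] the elliptic Harnack inequality holds for $L$.
\end{itemize}
\end{theorem}

\begin{remark}
Applying (3) to distributions that do not depend on time shows that $L$ itself is hypoelliptic. We do not know whether the elliptic Harnack inequality always implies (CK), and we do not claim that the constants $9$ and $4$ above are optimal.
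\end{remark}

\section{Proof of Theorems \ref{thmric} and \ref{thmpos} - from overlap to uniform bounds}
We use the logarithmic Sobolev inequality for heat kernel measures \cite[Theorem 5.5.2]{BGL}. Under non-negative Ricci curvature, if $h=h_t(x,\cdot)$ and $f>0$ is smooth with $\int fh\,d\nu=1$, then
\begin{equation}\label{lsi}
\int(f\log f)\,h\,d\nu\le t\int\frac{|\nabla f|^2}{f}\,h\,d\nu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmric}]
Write $h=h_t(x,\cdot)$, a smooth positive function, and set
\[
D(\alpha,t):=D_\alpha(h),\qquad Z:=\int h^\alpha\,d\nu,\qquad J:=\frac1Z\int|\nabla\log h|^2h^\alpha\,d\nu.
\]
Let $\alpha\ne1$. The heat equation and an integration by parts give $\partial_tZ=-\alpha(\alpha-1)ZJ$. Hence $\partial_tD=-\alpha J$. The function $f=h^{\alpha-1}/Z$ satisfies $\int fh\,d\nu=1$, and by (\ref{lsi}),
\[
(\alpha-1)^2\partial_\alpha D=\frac{\alpha-1}{Z}\int h^\alpha\log h\,d\nu-\log Z=\int(f\log f)\,h\,d\nu\le t(\alpha-1)^2J.
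\]
Therefore $\alpha\,\partial_\alpha D+t\,\partial_tD\le0$ for $\alpha\neq1$. Since $D$ is continuous across $\alpha=1$, it is non-increasing along each ray issuing from the origin of the $(\alpha,t)$-plane. This is the first claim.

For $0<\alpha<1$, compare the points $(\alpha,t)$ and $(2,2t/\alpha)$. We have $D_2(h_s(x,\cdot))=\log h_{2s}(x,x)$ and $h^\alpha\ge\min\{1,h\}$, so
\begin{equation}\label{overlap}
h_{4t/\alpha}(x,x)\le\Big(\int\min\{1,h_t(x,\cdot)\}\,d\nu\Big)^{-1/(1-\alpha)}.
\end{equation}
Suppose that $d_1(t)\le\epsilon\le1/2$. The integral in (\ref{overlap}) is then at least $3/4$. Taking $\alpha=1/2$ gives $d_2(4t)^2=\sup_xh_{8t}(x,x)-1\le7/9$. From the identity
\[
h_{r+s}(x,y)-1=\int(h_r(x,z)-1)(h_s(y,z)-1)\,d\nu(z)
\]
we obtain first $d_\infty(8t)\le d_2(4t)^2\le1$, and then $d_\infty(9t)\le d_\infty(8t)d_1(t)\le\epsilon$. Since $d_1\le d_q\le d_\infty$, the second claim follows.
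\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpos}(1)]
The operator $\Delta_n$ is the Laplace--Beltrami operator of a bi-invariant metric on $G_n$, and such a metric has non-negative Ricci curvature. Since $\mu^\Delta_{\kappa t}=\mu_t^L*\mu_t^{\kappa\Delta-L}$, we have
\[
\omega_{\Delta_n}(\kappa t)\ge\omega_\Delta(\kappa t)\ge\omega_L(t).
\]
By (\ref{overlap}), $\mu^{\Delta_n}_{4\kappa t/\alpha}(e)\le\omega_L(t)^{-1/(1-\alpha)}$ for every $n$. Now (\ref{trace}) and (\ref{minmax}) give (\ref{mainineq}). The other assertions follow from the discussion after (\ref{trace}).
\end{proof}

For part (2) we need to move a bound from a point near $e$ to $e$ itself.

\begin{lemma}\label{neardiag}
Let $L$ be as in Theorem \ref{thmpos} and have Property {\rm(CK)}. For every $\epsilon>0$ there are $x\ne e$ and $C$ such that $\mu_t^L(e)\le C\exp(\epsilon/t)\,\mu_t^L(x)$ for all $t>0$.
\end{lemma}

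\begin{proof}
Suppose first that $G$ is abelian. Write $L=-\sum X_i^2$ and choose $s$ with $s^2\le4\epsilon$ and $x:=\exp(sX_1)\ne e$. With the metric defined by $L_n$, the group $G_n$ is a flat torus $\R^d/\Gamma$, in which $x$ is represented by a vector $\xi$ with $|\xi|\le|s|$. Pairing $z$ with $-z$ gives
\[
\sum_{z\in\Gamma}e^{-|z+\xi|^2/4t}=e^{-|\xi|^2/4t}\sum_{z\in\Gamma}e^{-|z|^2/4t}\cosh\frac{\langle z,\xi\rangle}{2t}\ge e^{-\epsilon/t}\sum_{z\in\Gamma}e^{-|z|^2/4t}.
\]
This is the claim for $L_n$ with $C=1$, and we let $n\to\infty$.

If $G$ is not abelian, it has a closed connected normal subgroup $K$ which is a simple Lie group \cite[Chapter 9]{HM}. Let $\Delta_K$ be a Casimir operator of $K$, viewed as a bi-invariant sub-Laplacian on $G$. For large $n$ the Lie algebra of $K$ is a simple ideal in that of $G_n$. Hence $\Delta_n$ is the sum of a positive multiple of $\Delta_K$ and a sub-Laplacian of the complementary ideal. The multiple does not depend on $n$, because $\Delta_{n+1}$ projects to $\Delta_n$. We may therefore normalize $\Delta_K$ so that $2\Delta_K\le\Delta\le L$.

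Take $x\in K\setminus\{e\}$ at distance at most $2\sqrt\epsilon$ from $e$ for the metric of $\Delta_K$. The Li--Yau Harnack inequality \cite{LY} on $K$ gives, for the heat kernel $\gamma_t$ of $K$,
\[
\gamma_t(k)\le Ce^{\epsilon/t}\gamma_{2t}(xk)\quad(k\in K),\qquad C=2^{(\dim K)/2}.
\]
Regard this as an inequality between measures on $G$ and convolve on the right with $\mu_t^{L-2\Delta_K}$. We get $\mu_t^{L-\Delta_K}\le Ce^{\epsilon/t}\,\delta_{x^{-1}}*\mu_t^L$. The left side thus has a bounded, hence continuous, density. Evaluating at $e$ and using (\ref{minmax}) gives
$\mu_t^L(e)\le\mu_t^{L-\Delta_K}(e)\le Ce^{\epsilon/t}\mu_t^L(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpos}(2)]
A bounded probability density $h$ satisfies $\min\{1,h\}\ge h/\|h\|_\infty$, so $1/\mu_t^L(e)\le\omega_L(t)\le1$. Together with (\ref{mainineq}), this shows that (a) and (b) are equivalent. For (a)$\Rightarrow$(c), see Remark \ref{remHS}.

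Assume (c). The Radon measure $U=\mathbf 1_{t>0}\,\mu_t^L(dx)\,dt$ satisfies $(\partial_t+L)U=\delta_{(0,e)}$, so it is a continuous function away from $(0,e)$. Since $t\mapsto\mu_t^L$ is weakly continuous, (CK) follows. Since $U=0$ for $t<0$, we also have $\mu_t^L(x)\to0$ as $t\to0$ for each $x\ne e$. Lemma \ref{neardiag} now gives $\limsup_{t\to0}t\log\mu_t^L(e)\le\epsilon$ for every $\epsilon>0$, which is (a).
\end{proof}

\section{Proof of Theorem \ref{thmac} - rotations driven by a common noise}
\subsection{The model}\label{model}
Fix $m\ge1$ and let $K=SO(2m+1)$. Identify its Lie algebra $\mathfrak k$ with $\bigwedge^2\R^{2m+1}$, and declare the standard generators of the rotations in the coordinate planes orthonormal. The corresponding Casimir operator $\Delta_K$ acts in an irreducible representation $\pi$ as a scalar $\lambda_\pi$, and $\lambda_\pi\ge1$ unless $\pi$ is the trivial representation $1$. By Weyl's law, for each $q\ge0$ there is $C=C(m,q)$ such that
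\begin{equation}\label{weyl}
\sum_\pi d_\pi^2(1+\lambda_\pi)^qe^{-s\lambda_\pi}\le C(1+1/s)^C,\qquad s>0.
\end{equation}

Number the coordinates from $0$ to $2m$, and let $Z_i$ generate the rotations in the plane of the coordinates $2i-1,2i$. The $Z_i$ commute. For $\beta\in\R^m$ put $R(\beta)=\exp\sum\beta_iZ_i$ and
\[
v(\beta)=R(\beta)v(0)=(m+1)^{-1/2}(1,\cos\beta_1,\sin\beta_1,\dots,\cos\beta_m,\sin\beta_m).
\]
Let $\mathfrak s(\beta)=\{Y\in\mathfrak k:Yv(\beta)=0\}$, and let $A(\beta)$ be minus the sum of the squares of an orthonormal basis of $\mathfrak s(\beta)$. Then $0\le A(\beta)\le\Delta_K$. Define three disjoint \textit{shells}
\[
\Sigma_k=\Big\{\beta\in\R^m:\frac{2k-1}{12}\le|\beta|\le\frac{2k}{12}\Big\},\qquad k=1,2,3.
\]

\begin{lemma}\label{three}
There is $c_0=c_0(m)>0$ such that $\sum_{k=1}^3A(\beta+\beta^k)\ge c_0\Delta_K$ whenever $\beta\in\R^m$ and $\beta^k\in\Sigma_k$.
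\end{lemma}

\begin{proof}
The vectors $v_k=v(\beta+\beta^k)$ are three distinct points of a sphere, so they are not collinear. They lie in an affine hyperplane which misses the origin, so they are linearly independent. The orthogonal complement of $\mathfrak s(\beta+\beta^k)$ is $\{Y:Y\wedge v_k=0\}$. A $2$-vector annihilated by exterior multiplication with three independent vectors is zero. Hence the sum of the orthogonal projections onto the three spaces $\mathfrak s(\beta+\beta^k)$ is positive definite. The bound is uniform by compactness and periodicity.
\end{proof}

Given $N\ge1$ and $a,b,\theta>0$, consider the left-invariant Laplacian
\begin{equation}\label{defP}
P=-b^2\sum_{i=1}^m\Big(\sum_{j=1}^NZ_i^{(j)}\Big)^2+\sum_{j=1}^N\big(aA(0)+\theta\Delta_K\big)^{(j)}
\end{equation}
on $K^N$, where the superscript $(j)$ refers to the $j$-th factor. Its diffusion $k_t=(k_t^1,\dots,k_t^N)$, started at $e$, solves the Stratonovich equations
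\[
dk_t^j=k_t^j\circ\Big(b\sum_iZ_i\,dB_t^i+d\xi_t^j\Big).
\]
Here $B$ is a Brownian motion in $\R^m$ with generator $\sum\partial_i^2$, each $\xi^j$ is a Brownian motion in $\mathfrak k$ with the covariance corresponding to $aA(0)+\theta\Delta_K$, and all these processes are independent.

The process $\tilde k_t^j=k_t^jR(bB_t)^{-1}$ solves $d\tilde k_t^j=\tilde k_t^j\circ\mathrm{Ad}(R(bB_t))\,d\xi_t^j$. Thus, conditionally on $B$, the $\tilde k^j$ are independent diffusions with the time-dependent generator $-aA(bB_t)-\theta\Delta_K$. Define $Q_\pi(s,t)$ for $s\le t$ by
\[
\partial_tQ_\pi(s,t)=-Q_\pi(s,t)\big(a\,\pi(A(bB_t))+\theta\lambda_\pi\big),\qquad Q_\pi(s,s)=\mathrm{Id},
\]
and let $w_\pi(s,t)$ be its operator norm. For $\bpi=\pi_1\otimes\dots\otimes\pi_N$ we obtain
\begin{equation}\label{conditional}
\E[\pi(k_t^j)\mid B]=Q_\pi(0,t)\,\pi(R(bB_t)),\qquad
\big\|\E[\bpi(k_t)\mid B]\big\|=\prod_{j=1}^Nw_{\pi_j}(0,t).
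\end{equation}
For $r\le s\le t$,
\begin{equation}\label{submult}
w_\pi(r,t)\le w_\pi(r,s)\,w_\pi(s,t),\qquad w_\pi(s,t)\le e^{-\theta\lambda_\pi(t-s)}.
\end{equation}
Conjugation by $\pi(R(bB_s))$ shows that $w_\pi(s,t)$ depends only on the increments of $B$ on $[s,t]$.

The next two lemmas say that the factors mix when $B$ moves, and stay far from equilibrium when it does not.

\begin{lemma}\label{moving}
If the path $r\mapsto b(B_r-B_s)$, $s\le r\le t$, spends time at least $\tau$ in each shell, then
\[
w_\pi(s,t)\le\exp\Big\{-\theta\lambda_\pi(t-s)-\frac{c_0\,a\tau\lambda_\pi}{(1+a(t-s)\lambda_\pi)^2}\Big\}.
\]
\end{lemma}

\begin{proof}
The scalar $\theta\lambda_\pi$ factors out of the equation, so we may drop it. We use the standard comparison of a damped evolution with an undamped one, cf.\ \cite{Haraux}. Let $u$ be a unit vector, $S_r=a\,\pi(A(bB_r))$ and $u_r=Q_\pi(s,r)^*u$, so that $u_r'=-S_ru_r$. Put
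\[
J=\int_s^t|S_r^{1/2}u_r|^2\,dr=\frac{1-|u_t|^2}2,\qquad g=a(t-s)\lambda_\pi\ge\int_s^t\|S_r\|\,dr.
\]
By the Cauchy--Schwarz inequality, $|u_r-u|\le(gJ)^{1/2}$. The triangle inequality in $L^2(s,t)$ then gives
\[
\Big(\int_s^t|S_r^{1/2}u|^2\,dr\Big)^{1/2}\le J^{1/2}+g^{1/2}(gJ)^{1/2}=(1+g)J^{1/2}.
\]
For each shell choose a set of times of measure $\tau$ spent in it. Averaging Lemma \ref{three} over the product of these three sets shows that $\int_s^tS_r\,dr\ge c_0a\tau\lambda_\pi$. Hence $J\ge c_0a\tau\lambda_\pi/(1+g)^2$, and we conclude from $|u_t|^2=1-2J\le e^{-2J}$.
\end{proof}

\begin{lemma}\label{resting}
Let $c_1=1/(16m)$. If $\theta t\le c_1$, then
\[
\mu_t^P(e)\ge\frac12\,e^{N/8}\ \PP\Big(b(1+at)\sup_{s\le t}|B_s|\le c_1\Big).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the standard representation, for which $\lambda_\rho=2m$, and let $v=v(0)$. Since $\rho(A(\beta))v(\beta)=0$ and $|v(\beta)-v|\le|\beta|$, we have $|\rho(A(\beta))v|\le2m|\beta|$. On the event in the statement, (\ref{conditional}) gives
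\begin{align*}
\big|\E[k_t^jv\mid B]-v\big|&\le b|B_t|+|Q_\rho(0,t)v-v|\\
&\le b|B_t|+2m\int_0^t(ab|B_s|+\theta)\,ds\le4mc_1=\frac14.
\end{align*}
Let $f(k)=N^{-1}\sum_j\langle k^jv,v\rangle\le1$. On the same event $\E[f(k_t)\mid B]\ge3/4$, and therefore $\PP(f(k_t)\ge1/2\mid B)\ge1/2$. Under $\nu$ the variables $\langle k^jv,v\rangle$ are independent, centered and bounded by $1$. Hoeffding's inequality gives $\nu(f\ge1/2)\le e^{-N/8}$. The lemma follows because $\mu_t^P(e)$ is the maximum of the density.
\end{proof}

\subsection{An unbounded heat kernel}
\begin{proof}[Proof of Theorem \ref{thmac}]
For an integer $M\ge1$, let $P_M$ be the operator (\ref{defP}) with
\[
m=1,\qquad a=b=1,\qquad\theta=M^{-4},\qquad N=M^{13}.
\]
In this proof $c,C$ denote positive absolute constants, which may change from line to line.

With positive probability, $B$ spends time at least $1/4$ in each shell during $[0,1]$. By Lemma \ref{moving} and (\ref{submult}), $\E w_\pi(0,1)\le\exp(-\theta\lambda_\pi-c/\lambda_\pi)$ for $\pi\ne1$. The variables $w_\pi(n,n+1)$ are independent and identically distributed. Hence, by the inequality between the arithmetic and geometric means,
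\[
\E w_\pi(0,M^3)\le\exp\Big(-\frac{\lambda_\pi}M-\frac{cM^3}{\lambda_\pi}\Big)\le\exp\Big(-\frac{\lambda_\pi}{2M}-\sqrt{2c}\,M\Big).
\]
By (\ref{weyl}), the variable $\Theta=\sum_{\pi\ne1}d_\pi^2w_\pi(0,M^3)$ satisfies $\E\Theta\le Ce^{-cM}$. Given $B$, the $N$ coordinates of $k_{M^3}$ are independent, and by Fourier inversion each has a density bounded by $1+\Theta$. Convexity of the entropy yields
\begin{equation}\label{fast}
D_1\big(\mu_{M^3}^{P_M}\big)\le N\,\E\log(1+\Theta)\le N\,\E\Theta\le Ce^{-cM}.
\end{equation}

On the other hand, apply Lemma \ref{resting} at $t=c_1M^4$. By the small ball estimate $\PP(\sup_{s\le t}|B_s|\le r)\ge c\exp(-Ct/r^2)$, the probability in that lemma is at least $\exp(-CM^{12})$. So for large $M$,
\begin{equation}\label{slow}
\mu^{P_M}_{c_1M^4}(e)\ge\exp(M^{13}/9).
\end{equation}
By (\ref{fast}) and Pinsker's inequality, $T_1(1/2)\le M^3$ for large $M$. By (\ref{slow}), $T_2(1/2)\ge c_1M^4/2$. This proves the second assertion of the theorem.

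Now let $G=\prod_{M\ge1}SO(3)^{M^{13}}$ and $L=\sum_MM^{7/2}P_M$, so that
\[
\mu_t^L=\bigotimes_{M\ge1}\mu^{P_M}_{M^{7/2}t}.
\]
Fix $t>0$. For all large $M$ we have $M^3\le M^{7/2}t\le c_1M^4$. Both the entropy and the value at $e$ are non-increasing in time. By (\ref{fast}), the entropies of the factors have a finite sum. The finite products of their densities therefore form a martingale under $\nu$ which is bounded in $L\log L$. It converges in $L^1$ to a density of $\mu_t^L$, whose entropy is finite by Fatou's lemma. By (\ref{slow}), $\mu_t^L(e)=\infty$ for every $t$. If some $\mu_t^L$ were in $L^q$ with $q>1$, Young's inequality would make $\mu_{nt}^L$ bounded for a large integer $n$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmhyp} - hypoellipticity without (CK$*$)}
The group is built by successive extensions. Each extension creates a very high peak of the heat kernel close to $(0,e)$ and changes the kernel very little elsewhere.

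\subsection{One extension}
Let $H$ be a compact connected Lie group of dimension $m\ge1$, and let $L=-\sum_{i=1}^mW_i^2$ for a basis $\{W_i\}$ of its Lie algebra. Write $|x|$ for the associated Riemannian distance from $e$ to $x$, and put
\[
E_\delta=\{(t,x)\in\R\times H:\ |t|\ge\delta\ \text{ or }\ |x|\ge\delta\}.
\]
In the notation of Section \ref{model}, for an integer $M$ take
\[
N=M^{21},\qquad a=M^{23},\qquad\theta=M^{20},\qquad b=M^7,
\]
and define on $H'=H\times K^N$ the Laplacian
\[
L'=-\sum_{i=1}^m\Big(W_i+b\sum_{j=1}^NZ_i^{(j)}\Big)^2+\sum_{j=1}^N\big(aA(0)+\theta\Delta_K\big)^{(j)}.
\]
It is minus the sum of the squares of a basis, which we use to define $|\cdot|_p$ on $H'$. This basis consists of the $m$ fields $W_i+b\sum_jZ_i^{(j)}$, the fields $\sqrt{a+\theta}\,Y^{(j)}$ with $Y$ in an orthonormal basis of $\mathfrak s(0)$, and the fields $\sqrt\theta\,Y^{(j)}$ with $Y$ in an orthonormal basis of $\mathfrak s(0)^\perp$.

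The operator $L'$ projects to $L$ on $H$ and to $P$ on $K^N$. Its diffusion is $(x_t,k_t)$, where $dx_t=\sum W_i(x_t)\circ dB_t^i$ is driven by the same $B$ as $k_t$. Let $\mu$ and $\mu'$ be the heat kernels of $L$ and $L'$, extended by $0$ to $t\le0$. They are smooth away from $(0,e)$. We regard $\mu$ also as a function on $\R\times H'$.

\begin{proposition}\label{extension}
\begin{itemize}
\item[(i)] There is $c_2=c_2(m)>0$ such that $\mu'_t(e)\ge\frac14\exp(M^{21}/8)$ at $t=c_2M^{-20}$.
\item[(ii)] For every $\delta>0$ and $p\in\mathbb N$, we have $\sup_{E_\delta\times K^N}|\mu'-\mu|_p\to0$ as $M\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), let $c_2\le c_1$ and $t=c_2M^{-20}$. Then $\theta t\le c_1$ and $b(1+at)\sqrt t\le2\sqrt{c_2}$. By Brownian scaling, the probability in Lemma \ref{resting} is at least $1/2$ if $c_2$ is small enough. Since $\mu_t'(e)\ge\mu_t^P(e)$, (i) follows.

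For (ii) we may assume that $\delta$ is less than the diameter of $H$ and that $M$ is large. The constants $c,C>0$ below depend on $H$, $\{W_i\}$, $\delta$ and $p$, but not on $M$ or on any representation. Let $\sigma$ be the first time at which $|x_t|=\delta/4$. We show that the coordinates in $K^N$ have mixed by time $\sigma$, outside an event whose probability is small enough to offset the size of the kernel.

\paragraph{Step 1: good intervals.} Put $\sigma_0=0$, and let $\sigma_l$ be the first time after $\sigma_{l-1}$ at which $|x_{\sigma_{l-1}}^{-1}x_t|=1/b$. With $n=\lfloor\delta b/4\rfloor$ we have $\sigma_n\le\sigma$. Set
\[
s_0=M^{-29},\qquad s_1=M^{-26}.
\]
Call $[\sigma_{l-1},\sigma_l]$ \textit{good} if its length is at least $s_1$, or if during this interval $b(B_t-B_{\sigma_{l-1}})$ spends time at least $s_0$ in each shell. By left-invariance and the strong Markov property, these events are independent and have the same probability. We claim that
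\begin{equation}\label{bad}
\PP\big([0,\sigma_1]\text{ is not good}\big)\le C\exp(-cM^{15}).
\end{equation}

Use the coordinates $y$ near $e$ given by $x=\exp\sum y_iW_i$. Then $W_iy_k=\delta_{ik}+O(|x|)$, and $|y(x)|/|x|\to1$ as $x\to e$. By It\^o's formula, for $t\le\sigma_1$,
\[
y(x_t)=B_t+\zeta_t+O(t),
\]
where the components of $\zeta$ are martingales with quadratic variation at most $Ct/b^2$. If $\sigma_1<s_1$ and $b|B_{\sigma_1}|<1/2$, then $|\zeta_{\sigma_1}|\ge1/(4b)$, because $bs_1\to0$. By the exponential martingale inequality this has probability at most $C\exp(-c/s_1)$.

Suppose instead that $b|B_{\sigma_1}|\ge1/2$. Then $bB$ has crossed all three shells by time $\sigma_1$. If it has spent less than $s_0$ in $\Sigma_k$, it has moved by $1/24$ within time $s_0$ of first reaching the middle sphere of $\Sigma_k$. By the strong Markov property this has probability at most $C\exp(-c/(b^2s_0))=C\exp(-cM^{15})$. This proves (\ref{bad}).

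Let $\mathcal G$ be the event that at least half of the first $n$ intervals are good. Since $n\ge cM^7$,
\begin{equation}\label{verybad}
\PP(\mathcal G^c)\le2^n\big(Ce^{-cM^{15}}\big)^{n/2}\le\exp(-cM^{22}).
\end{equation}

\paragraph{Step 2: mixing before the exit time.} On a good interval, for all $\pi\ne1$,
\begin{equation}\label{goodloss}
w_\pi(\sigma_{l-1},\sigma_l)\le\exp\big(-cM^{-6}-cM^{-9}\lambda_\pi\big).
\end{equation}
If the length is at least $s_1$, this follows from (\ref{submult}), since $\theta s_1=M^{-6}$ and $\lambda_\pi\ge1$. Otherwise the length lies between $s_0$ and $s_1$, and Lemma \ref{moving} applies with $\tau=s_0$. The first term in its exponent has size at least $\theta s_0\lambda_\pi=M^{-9}\lambda_\pi$, which suffices when $\lambda_\pi\ge M^3$. When $\lambda_\pi<M^3$ we have $as_1\lambda_\pi\le1$, so the second term has size at least $c_0as_0/4=c_0M^{-6}/4$.

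By (\ref{goodloss}) and (\ref{submult}), $w_\pi(0,\sigma)\le\exp(-cM-c\lambda_\pi/M^2)$ on $\mathcal G$. Put
\[
\Theta=\sum_{\pi\ne1}d_\pi^2(1+\lambda_\pi)^{3p}\,w_\pi(0,\sigma).
\]
By (\ref{weyl}), $\Theta\le Ce^{-cM}$ on $\mathcal G$. In all cases, (\ref{weyl}), (\ref{submult}) and $\theta\ge1$ give $1+\Theta\le C(1+1/\sigma)^C$. The exit time $\sigma$ does not depend on $M$ and satisfies $\PP(\sigma\le s)\le Ce^{-c/s}$. Thus $1/\sigma$ has an exponential tail, and $\E(1+\Theta)^{2N}\le\exp(CN\log N)$. Using the Cauchy--Schwarz inequality and (\ref{verybad}) on $\mathcal G^c$, we find
\begin{equation}\label{moment}
\E\big[(1+\Theta)^N-1\big]\le Ce^{-cM}+\exp\big(CM^{21}\log M-cM^{22}\big)\le Ce^{-cM}.
\end{equation}

\paragraph{Step 3: Fourier coefficients.} For $\bpi=\pi_1\otimes\dots\otimes\pi_N$, let $\lambda_\bpi=\sum_j\lambda_{\pi_j}$ and $\Phi_\bpi(t,x)=\int_{K^N}\mu_t'(x,k)\,\bpi(k)\,d\nu(k)$. The coefficient of the trivial representation is $\mu$, so
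\begin{equation}\label{fourier}
\mu_t'(x,k)-\mu_t(x)=\sum_{\bpi\ne1}d_\bpi\tr\big(\Phi_\bpi(t,x)\,\bpi(k)^{-1}\big).
\end{equation}
We claim that on $E_{\delta/2}$,
\begin{equation}\label{coef}
\|\Phi_\bpi\|\le C\gamma_\bpi,\qquad\text{where }\ \gamma_\bpi:=e^{-\theta\delta\lambda_\bpi/2}+\E\prod_jw_{\pi_j}(0,\sigma).
\end{equation}
Only $t>0$ needs to be considered. The process $x_t$ is a function of $B$. So for continuous $f\ge0$ on $H$, (\ref{conditional}) gives
\[
\Big\|\int_Hf\,\Phi_\bpi(t,\cdot)\,d\nu\Big\|=\big\|\E[f(x_t)\bpi(k_t)]\big\|\le\E\Big[f(x_t)\prod_jw_{\pi_j}(0,t)\Big].
\]
Note that $\mu$ is bounded on $E_{\delta/12}$. If $t\ge\delta/2$, the right side is therefore at most $Ce^{-\theta\delta\lambda_\bpi/2}\int f\,d\nu$, by (\ref{submult}). If $f$ is supported in $\{|x|>\delta/3\}$, then $f(x_t)\ne0$ forces $\sigma<t$, and hence $w_\pi(0,t)\le w_\pi(0,\sigma)$. By the strong Markov property, the right side is then at most
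\[
\E\Big[\mathbf 1_{\sigma<t}\prod_jw_{\pi_j}(0,\sigma)\int_Hf(x)\,\mu_{t-\sigma}(x_\sigma^{-1}x)\,d\nu(x)\Big]\le C\gamma_\bpi\int_Hf\,d\nu.
\]
Letting $f$ concentrate at a point proves (\ref{coef}).

Let $\Theta_0=\sum_{\pi\ne1}d_\pi^2(1+\lambda_\pi)^{3p}e^{-\theta\delta\lambda_\pi/2}$, which is at most $Ce^{-\theta\delta/4}$. Since $1+\lambda_\bpi\le\prod_j(1+\lambda_{\pi_j})$, (\ref{moment}) yields
\begin{equation}\label{sum}
\sum_{\bpi\ne1}d_\bpi^2(1+\lambda_\bpi)^{3p}\gamma_\bpi\le(1+\Theta_0)^N-1+\E\big[(1+\Theta)^N-1\big]\le Ce^{-cM}.
\end{equation}

\paragraph{Step 4: derivatives.} Integrating $(\partial_t+L')\mu'=0$ against $\bpi$ shows that, away from $(0,e)$,
\[
(\partial_t+L)\Phi_\bpi=-2b\sum_i(W_i\Phi_\bpi)\,\bpi\Big(\sum_jZ_i^{(j)}\Big)-\Phi_\bpi\,\bpi(P).
\]
Put $\Lambda=M^{30}(1+\lambda_\bpi)$. Every unit vector $Y\in\mathfrak k$ satisfies $\|\bpi(Y^{(j)})\|\le\lambda_\bpi^{1/2}$. So the first order coefficients on the right have norm at most $\Lambda$, and $\|\bpi(P)\|\le\Lambda^2$. Apply Lemma \ref{interior} of the Appendix to $\xi^*\Phi_\bpi$ for each unit vector $\xi$. By (\ref{coef}), on $E_\delta$ every derivative of $\Phi_\bpi$ of order at most $p$ in $\partial_t$ and the $W_i$ has norm at most $C\Lambda^{2p}\gamma_\bpi$.

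There are at most $CN$ basis fields on $H'$. Each has the form $Y$ or $W_i+Y$, where $Y$ is a field on $K^N$ with $\|\bpi(Y)\|\le\Lambda$. Differentiating (\ref{fourier}) term by term, we obtain on $E_\delta\times K^N$
\[
|\mu'-\mu|_p\le CN^pM^{90p}\sum_{\bpi\ne1}d_\bpi^2(1+\lambda_\bpi)^{3p}\gamma_\bpi.
\]
By (\ref{sum}), this tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{The limit operator}
\begin{proof}[Proof of Theorem \ref{thmhyp}]
Start from the standard Laplacian $L_0$ on $G_0=SO(2)$. Given $(G_n,L_n)$, with heat kernel $\mu^{(n)}$, let $(G_{n+1},L_{n+1})=(G_n',L_n')$. By Proposition \ref{extension}, we may choose $M$ at this stage so large that
\begin{equation}\label{stage}
|\mu^{(n+1)}-\mu^{(n)}|_n\le2^{-n}\quad\text{above the set }E_{2^{-n}}\subset\R\times G_n,
\end{equation}
and that $t_n\log\mu^{(n+1)}_{t_n}(e)\ge n$ for some $t_n\le2^{-n}$. The projective limit $G$ is a product of special orthogonal groups. The successive bases define a projective basis $X$, and $L=-\sum X_i^2$ induces $L_n$ on $G_n$.

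\paragraph{The heat kernel.} Statement (1) follows from (\ref{trace}). The projections $G_{n+1}\to G_n$ do not increase distances. Hence a closed set $S\subset\R\times G$ not containing $(0,e)$ lies above $E_{2^{-n}}\subset\R\times G_n$ for all large $n$. By (\ref{stage}),
\begin{equation}\label{cauchy}
(\mu^{(n)})_n\ \text{is a Cauchy sequence for each seminorm }\sup_S|\cdot|_p.
\end{equation}
For $t>0$ the convergence is uniform on $G$, so the limit is a continuous density of $\mu_t^L$. This proves (CK) and (2).

\paragraph{Hypoellipticity.} We follow the classical argument with a fundamental solution. Let $U\in\mathcal D_X'(I\times G)$, and suppose that $F=(\partial_t+L)U$ is continuous in a neighborhood of a point $z_0$. Choose $\eta\in\mathcal B(I\times G)$ supported in that neighborhood, with $\eta=1$ on an open set $O_1\ni z_0$. Let $O$ be open with $z_0\in O\Subset O_1$. For a function $g(s,y)$ put
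\[
\mathcal Rg:=(-\partial_s+L)(\eta g)-\eta(-\partial_s+L)g=(-\partial_s\eta+L\eta)g-2\sum_i(X_i\eta)(X_ig).
\]
The coefficients of $\mathcal R$ are supported in $\operatorname{supp}\eta\setminus O_1$. For $z=(t,x)$, let $g_{n,z}(s,y)=\mu^{(n)}_{t-s}(x^{-1}y)$. The set
\[
\{(t-s,x^{-1}y):\ (t,x)\in\overline O,\ (s,y)\in\operatorname{supp}\eta\setminus O_1\}
\]
is compact and misses $(0,e)$. So for large $n$, the map $z\mapsto\mathcal Rg_{n,z}$ sends $\overline O$ into $\mathcal B(I\times G)$ and is continuous for each norm $\sup|\cdot|_p$. By (\ref{cauchy}) and left-invariance, these maps form a Cauchy sequence for the same norms, uniformly in $z$. Hence $U(\mathcal Rg_{n,z})$ converges uniformly on $O$ to a continuous function $u_1(z)$.

Let $\phi\in\mathcal B(I\times G)$ be supported in $O$, and let $g(s,\cdot)=\int_s^\infty e^{-(t-s)L}\phi(t,\cdot)\,dt$. This is a smooth cylindric function with $(-\partial_s+L)g=\phi$, and $g=\int\phi(z)g_{n,z}\,dz$ for all large $n$, where $dz=dt\,d\nu(x)$. Since $\eta\phi=\phi$,
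\[
U(\phi)=F(\eta g)-U(\mathcal Rg)=\int\phi\,(u_0-u_1)\,dz,
\]
where $u_0(t,\cdot)=\int_{-\infty}^te^{-(t-s)L}(\eta F)(s,\cdot)\,ds$ is continuous. Thus $U=u_0-u_1$ on $O$, which proves (3).

\paragraph{The Harnack inequality.} Let $u\ge0$ be continuous with $Lu=0$ in $\Omega$, and let $x_0\in\Omega$. Choose open sets with $x_0\in V_0\Subset\Omega_1\Subset\Omega$. After multiplying $u$ by a cutoff function, we may assume that it is continuous on $G$ and harmonic near $\overline\Omega_1$. By (2), there is $t>0$ such that
\[
\mu_s^L(z^{-1}y)\le1/4\qquad\text{for }s\le t,\ z\notin\Omega_1,\ y\in V_0.
\]
Since $\mu_t^L$ is continuous and $\mu_t^L(e)\ge1$, there is an open set $V$ with $x_0\in V\subset V_0$ such that $\mu_t^L(x^{-1}y)\ge1/2$ for $x,y\in V$.

Let $y_s$ be the diffusion of $L$ started at $x\in V$, and let $\tau$ be its exit time from $\Omega_1$. Convolving $u$ on the left with an approximate identity in $\mathcal B(G)$ approximates it uniformly by functions in $\mathcal B(G)$ that are harmonic near $\overline\Omega_1$. Hence $u(y_{s\wedge\tau})$ is a martingale. By the strong Markov property at $\tau$,
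\[
u(x)\ge\E[(u\mathbf 1_V)(y_t)]-\E[(u\mathbf 1_V)(y_t);\,\tau\le t]\ge\Big(\frac12-\frac14\Big)\int_Vu\,d\nu.
\]
Next apply the representation $U=u_0-u_1$ to $U(s,y)=u(y)$, with $\eta$ supported in $\R\times V$. Here $u_0=0$, and the functions $\mathcal Rg_{n,z}$ are uniformly bounded and supported in $\operatorname{supp}\eta$. So $u\le C\int_Vu\,d\nu$ on a neighborhood $V'\subset V$ of $x_0$, with $V'$ and $C$ independent of $u$. It follows that $\sup_{V'}u\le4C\inf_{V'}u$. Covering a compact subset of the connected set $\Omega$ by a finite connected chain of such neighborhoods proves (4).
\end{proof}

\section{Appendix}
The following interior estimate is standard. We include the proof because Section 6 needs a constant that does not depend on the size of the system.

\begin{lemma}\label{interior}
Let $L=-\sum_{i=1}^mW_i^2$ be a Laplacian on a compact connected Lie group $H$. There is $\Lambda_0$ with the following property. Let $\Lambda\ge\Lambda_0$, and let $S_0,\dots,S_m$ be operators on a finite-dimensional Hilbert space $\mathcal V$, with $\|S_0\|\le\Lambda^2$ and $\|S_i\|\le\Lambda$ for $i\ge1$. Suppose that a smooth $\mathcal V$-valued function $u$ solves
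\[
(\partial_t+L)u=\sum_{i=1}^mS_iW_iu+S_0u
\]
in $\mathcal Q=\{|t-t_0|<\Lambda^{-2},\ |x_0^{-1}x|<\Lambda^{-1}\}$. Then
\[
|\partial_t^jW_{l_1}\cdots W_{l_k}u(t_0,x_0)|\le C\Lambda^{2j+k}\sup_{\mathcal Q}|u|,
\]
where $C$ depends only on $H$, $\{W_i\}$, $j$ and $k$.
\end{lemma}

\begin{proof}
Take $\Lambda_0\ge1$ with $1/\Lambda_0$ less than half the injectivity radius. Use normal coordinates at $x_0$, and dilate space by $\Lambda$ and time by $\Lambda^2$. On the unit cylinder the system becomes
\[
\partial_tu-\sum_{i,l}g^{il}\partial_i\partial_lu=\sum_i\widetilde S_i\partial_iu+\widetilde S_0u.
\]
The $g^{il}$ are real scalar functions forming a uniformly elliptic matrix. All coefficients and their derivatives are bounded in operator norm, independently of $\Lambda$ and $\mathcal V$.

Apply a spatial derivative $\partial^\gamma$ of order $r$, take the real part of the inner product with $\chi^2\partial^\gamma u$ for a cutoff function $\chi$, and sum over $\gamma$. After integrating by parts and absorbing the terms of top order, we get
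\[
\int\chi^2|\nabla^{r+1}u|^2\le C\sum_{i\le r}\int_{\operatorname{supp}\chi}|\nabla^iu|^2,
\]
with $C$ independent of $\Lambda$ and $\mathcal V$. By induction, the $L^2$ norm of each spatial derivative of $u$ on a smaller cylinder is at most $C\sup|u|$. The equation gives the same bound for derivatives involving time. Sobolev's embedding theorem, applied to the scalar functions $\langle u,\xi\rangle$ with $|\xi|=1$, turns these into pointwise bounds. Undoing the dilation proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBG} D. Bakry, F. Bolley and I. Gentil. Dimension dependent hypercontractivity for Gaussian kernels. \textit{Probab. Theory Related Fields} 154 (2012), 845--874.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{Bendikov} A. Bendikov. \textit{Potential Theory on Infinite-Dimensional Abelian Groups}. De Gruyter, 1995.
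\bibitem{BScentral} A. Bendikov and L. Saloff-Coste. Central Gaussian semigroups of measures with continuous density. \textit{J. Funct. Anal.} 186 (2001), 206--268.
\bibitem{BSderiv} A. Bendikov and L. Saloff-Coste. Gaussian bounds for derivatives of central Gaussian semigroups on compact groups. \textit{Trans. Amer. Math. Soc.} 354 (2002), 1279--1298.
\bibitem{BShypo} A. Bendikov and L. Saloff-Coste. On the hypoellipticity of sub-Laplacians on infinite dimensional compact groups. \textit{Forum Math.} 15 (2003), 135--163.
\bibitem{BSsurvey} A. Bendikov and L. Saloff-Coste. Central Gaussian convolution semigroups on compact groups: a survey. \textit{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 6 (2003), 629--659.
\bibitem{Berg} C. Berg. Potential theory on the infinite dimensional torus. \textit{Invent. Math.} 32 (1976), 49--100.
\bibitem{Borell} C. Borell. Positivity improving operators and hypercontractivity. \textit{Math. Z.} 180 (1982), 225--234.
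\bibitem{DR} D. Dadush and O. Regev. Towards strong reverse Minkowski-type inequalities for lattices. \textit{Proc. FOCS} 2016. arXiv:1606.06913.
\bibitem{EGS} N. Eldredge, M. Gordina and L. Saloff-Coste. Left-invariant geometries on SU(2) are uniformly doubling. \textit{Geom. Funct. Anal.} 28 (2018), 1321--1367.
\bibitem{Fedii} V. S. Fedi\u{\i}. On a criterion for hypoellipticity. \textit{Math. USSR-Sb.} 14 (1971), 15--45.
\bibitem{Gross} L. Gross. Logarithmic Sobolev inequalities. \textit{Amer. J. Math.} 97 (1975), 1061--1083.
\bibitem{Haraux} A. Haraux. Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps. \textit{Portugal. Math.} 46 (1989), 245--258.
\bibitem{HM} K. H. Hofmann and S. A. Morris. \textit{The Structure of Compact Groups}. De Gruyter, 1998.
\bibitem{HS} Q. Hou and L. Saloff-Coste. Perturbation results concerning Gaussian estimates and hypoellipticity for left-invariant Laplacians on compact groups. arXiv:2110.07481.
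\bibitem{HSsub} Q. Hou and L. Saloff-Coste. Sub-elliptic diffusions on compact groups via Dirichlet form perturbation. arXiv:2502.21152.
\bibitem{KS} S. Kusuoka and D. Stroock. Applications of the Malliavin calculus, II. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.
\bibitem{LY} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \textit{Acta Math.} 156 (1986), 153--201.
\bibitem{PR} Y. Peres and D. Revelle. Mixing times for random walks on finite lamplighter groups. \textit{Electron. J. Probab.} 9 (2004), 825--845.
\bibitem{RS} O. Regev and N. Stephens-Davidowitz. A reverse Minkowski theorem. \textit{Ann. of Math.} 199 (2024), 1--49.
\bibitem{SC} L. Saloff-Coste. Analysis on compact Lie groups of large dimension and on connected compact groups. \textit{Colloq. Math.} 118 (2010), 183--199.
\end{thebibliography}
\end{document}
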